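# Sharp conditions for solitons and soliton-champions in the Gardner–Ostrovsky equation

Claude

*Autonomous unpublished manuscript*

## Abstract

After scaling, the Gardner–Ostrovsky equation with anomalous dispersion depends only on the coefficient $\delta$ of its cubic term. Recent computations produced solitons only for $\delta\le 0$ and suggested that a single "soliton-champion" survives in a periodic domain. We prove that solitons exist if and only if $\delta<2/9$, and that the whole of this range contains stable ones. Non-existence holds at all amplitudes and speeds. It follows from writing a soliton as a product of two solutions of a Schrödinger equation. We also find a second threshold $\delta_1\in(0,1/24]$. For $\delta\le0$ and for $\delta_1<\delta<2/9$, the least-energy state of large momentum is a single soliton. For $0<\delta<\delta_1$ it consists of many solitons. In the latter range there are open sets of periodic initial data from which no champion ever forms.

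## 1. Introduction

Long nonlinear waves in a rotating medium are described by the Ostrovsky equation [1] or, when cubic nonlinearity matters, by the Gardner–Ostrovsky (GO) equation

$$(\eta_t+c\eta_x+\alpha\eta\eta_x+\alpha_1\eta^2\eta_x-\beta\eta_{xxx})_x=\gamma\eta. \tag{1.1}$$

We take $\alpha\ne0$ and $\beta,\gamma>0$ (anomalous dispersion). In the variables $\xi=(\gamma/\beta)^{1/4}(x-ct)$, $\tau=\gamma(\beta/\gamma)^{1/4}t$ and $u=-\alpha\eta/\sqrt{\beta\gamma}$, the equation becomes

$$(u_\tau-uu_\xi+\delta u^2u_\xi-u_{\xi\xi\xi})_\xi=u,\qquad \delta=\alpha_1\sqrt{\beta\gamma}/\alpha^2. \tag{1.2}$$

Fariello, Soares and Stepanyants [2] computed solitons of Eq. (1.2) for $\delta\le0$ and obtained none for $\delta>0$. Their simulations with $\delta=-1$ indicate that the solitons are robust and that repeated collisions in a periodic domain leave one champion. They treated $\delta=0$ in [3]. The idea of a champion, and its explanation through energy minimisation, go back to [4, 5].

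Rigorous existence and stability results are known for the Ostrovsky equation and its homogeneous generalisations [6–9], and a model with non-homogeneous nonlinearity is studied in [10]. For $\delta\le0$ our variational arguments are close to those of these papers. Weakly nonlinear wavetrains of the GO equation were analysed in [11, 12]. The value $\delta=2/9$ is where the cubic coefficient of the envelope equation vanishes at the minimum of the phase speed. Normal form theory [13] yields small solitons on the focusing side of such a point, but gives no information about large ones.

Here we show that $2/9$ is the exact threshold for solitons of any size. We prove stability on the line and in long periodic domains, and we show that the champion scenario is not universal. Products of Schrödinger solutions are a classical tool for the integrable KdV equation [14], but we have not found the factorisation used here in the literature on Eq. (1.1). We also use concentration-compactness [15, 16] and a phase-plane cutting argument of the type in [17]. The fragmentation found for small $\delta>0$ resembles that in liquid drop models [18].

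Section 2 introduces the conserved quantities and the class of solutions. Section 3 gives the existence criterion and proves its necessity. Section 4 constructs solitons of least energy, Section 5 treats stability and champions, and Section 6 concludes.

## 2. Linear waves and conserved quantities

Linear waves of Eq. (1.2) have phase speed $k^2+k^{-2}\ge2$. We work in the space

$$X=\{u=v':\ v\in H^2(\mathbb R)\},\qquad \|u\|_X^2=\int (u'^2+v^2)=2\int u^2+\int(v''+v)^2 .$$

The momentum and the energy are

$$P(u)=\frac12\int u^2,\qquad E(u)=\frac12\|u\|_X^2+\int\Big(\frac{\delta u^4}{12}-\frac{u^3}{6}\Big).$$

On a circle, $u$ and $v$ have zero mean and the integrals are taken over a period. Writing $A=\max|u|$, we have

$$E-2P\ge-\big(A/3+|\delta|A^2/6\big)P. \tag{2.1}$$

Since $A^2\le\|u\|_2\|u'\|_2$, upper bounds on $E$ and $P$ bound $\|u\|_X$, uniformly in the period.

An *energy solution* is a bounded, weakly continuous map $u:\mathbb R\to X$ which satisfies

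$$u_\tau=(u_{\xi\xi}+u^2/2-\delta u^3/3)_\xi+v \tag{2.2}$$

in distributions, with $P(u(\tau))=P(u(0))$ and $E(u(\tau))\le E(u(0))$. Our stability theorem applies to every such solution, so uniqueness is not needed.

**Lemma 1.** *Every $u_0\in X$, on the line or on a circle, is the initial value of an energy solution.*

*Proof.* Let $\Pi_N$ project onto $1/N\le|k|\le N$. Apply $\Pi_N$ to the right side of (2.2) and to $u_0$. The resulting ODE in $\Pi_NL^2$ conserves $E$ and $P$. Its solutions are therefore global and bounded in $X$, with time derivatives bounded in $H^{-2}$. A subsequence converges, for every $\tau$, weakly in $X$ and locally uniformly to a solution $u$ of (2.2).

For this solution,

$$\frac{d}{d\tau}P(\Pi_Nu)=\int\Pi_Nu\,(u^2/2-\delta u^3/3)_\xi .$$

The right side is bounded and tends to zero as $N\to\infty$, so $P$ is conserved. The approximations therefore converge strongly in $L^2$, and hence in $L^3$ and $L^4$. Lower semicontinuity gives the energy inequality. ∎

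## 3. Solitary waves and the critical cubic coefficient

A stationary wave $u=\phi(z)$, $z=\xi-V\tau$, satisfies

$$(\phi''+f(\phi))''+\phi=0,\qquad f(\phi)=V\phi+\tfrac12\phi^2-\tfrac13\delta\phi^3. \tag{3.1}$$

Solutions of this ODE are analytic. We call a nonzero solution *localised* if it lies in $L^2$ and tends to zero at $\pm\infty$. We call it a *soliton* if it is also integrable, so that its mass is defined. Nonzero critical points of $E-VP$ in $X$ are localised solutions.

**Theorem 1.** *Equation (1.2) has a soliton if and only if $\delta<2/9$. The speed $V$ and the amplitude $A=\max|\phi|$ of every soliton satisfy*

$$0<18(2-V)<(2-9\delta)A^2. \tag{3.2}$$

*If $\delta\le0$, every speed $V<2$ occurs. If $0<\delta<2/9$, every soliton satisfies*

$$2-V<\min\Big\{\frac{3}{16\delta},\ \frac{(2-9\delta)^2}{2\delta}\Big\}. \tag{3.3}$$

We prove everything here except existence for $0<\delta<2/9$, which is proved in Section 4.

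Let $\phi$ be localised. Put $w=-\phi''-f(\phi)$ and $v=w'$, so that $v'=\phi$. Fix an even smooth function $\rho\ge0$ of unit integral supported in $[-1,1]$. Then

$$\rho*w=-\rho''*\phi-\rho*f(\phi), \tag{3.4}$$

and Taylor's formula gives $|w-\rho*w|(z)\le C\int_{z-1}^{z+1}|\phi|$. Hence $w$ and $\phi''$ lie in $L^2$ and vanish at infinity. By interpolation the same holds for $v$ and $\phi'$. In particular $\phi\in X$, and solitons have zero mass.

Multiplying $\phi'''+f'(\phi)\phi'+v=0$ by $\phi=v'$ and integrating gives

$$\phi\phi''-\tfrac12\phi'^2+\tfrac12v^2+\tfrac12V\phi^2+\tfrac13\phi^3-\tfrac14\delta\phi^4=0. \tag{3.5}$$

**Lemma 2.** *Let $U=\phi/6-\delta\phi^2/8$. There are nonzero real solutions of*

$$\psi_\pm''+\Big(\frac{V\pm2}{4}+U\Big)\psi_\pm=0 \tag{3.6}$$

*such that $\phi=\psi_+\psi_-$ and $v=\psi_+\psi_-'-\psi_+'\psi_-$. With $R_\pm=\psi_\pm^2+\psi_\pm'^2$, the product $R_+R_-$ is integrable and vanishes at infinity.*

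*Proof.* Put $g=V/2+2U$ and $r=\phi''+g\phi$. Equation (3.5) says $2\phi r=\phi'^2-v^2$, and differentiation gives $r'=-v-g\phi'$. Define

$$Z=\begin{pmatrix}\phi&(\phi'+v)/2\\(\phi'-v)/2&r/2\end{pmatrix},\qquad \Lambda_\pm=\begin{pmatrix}0&1\\-(g\pm1)/2&0\end{pmatrix}.$$

These two relations give $\det Z=0$ and $Z'=\Lambda_+Z+Z\Lambda_-^T$. Write $Z(0)=\mathbf a_+\mathbf a_-^T$, and continue the two vectors by $\mathbf a_\pm'=\Lambda_\pm\mathbf a_\pm$. By uniqueness, $Z=\mathbf a_+\mathbf a_-^T$ everywhere. Here $\mathbf a_\pm=(\psi_\pm,\psi_\pm')^T$, and $R_+R_-=|Z|^2$. ∎

The factorisation produces a monotone quantity. Put

$$p=\phi/3,\quad y=v/3,\quad D=9\delta/2,\quad \psi=\psi_-,\quad \theta=2\psi',\quad \sigma=\tfrac12\big[2-V-(1-D)p^2\big].$$

Lemma 2 gives

$$y'=p,\qquad p'\psi=p\theta-y\psi,\qquad \theta'=(\sigma-p+p^2/2)\psi. \tag{3.7}$$

For $J=(1+y^2/3)\theta\psi+y(1-p/2)\psi^2$, these relations yield

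$$J'=\Big(\frac12+\frac{y^2}6\Big)\theta^2+y\Big(1-\frac p3\Big)\theta\psi+\Big[y^2\Big(\frac12-\frac p3+\frac{p^2}6\Big)+\Big(1+\frac{y^2}3\Big)\sigma\Big]\psi^2 .$$

Completing the square, we obtain the key identity

$$J'=\frac12\Big[\theta+y\Big(1-\frac p3\Big)\psi\Big]^2+\frac{y^2\theta^2}{6}+\frac{y^2p^2\psi^2}{9}+\Big(1+\frac{y^2}{3}\Big)\sigma\psi^2. \tag{3.8}$$

If $R_-\to0$ at both ends, then so does $J$. Since $yp\psi\not\equiv0$, the function $\sigma$ must be negative somewhere. Therefore

$$V\le2\ \text{ and }\ R_-(\pm\infty)=0\quad\Longrightarrow\quad \delta<2/9\ \text{ and }\ 18(2-V)<(2-9\delta)A^2. \tag{3.9}$$

**Lemma 3.** *A localised solution with $V<2$ decays exponentially and has $R_-(\pm\infty)=0$. No localised solution has $V=2$, and no soliton has $V>2$.*

*Proof.* We use Levinson's theorem [19] in the following form. If $U\in L^1$ and $\mu\ne0$, then near each end the equation $\psi''+U\psi=\mu^2\psi$ has two solutions asymptotic, together with their derivatives, to $e^{\pm\mu z}$.

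*The case $V>2$.* For a soliton $U\in L^1$, so both $R_\pm$ are bounded below. This contradicts Lemma 2.

*The case $V<2$.* The zero solution of (3.1) is hyperbolic, so $\phi$ decays exponentially. If $V>-2$, then $R_+$ is bounded below and $R_-\to0$.

If $V\le-2$, put $\kappa_\pm=\frac12\sqrt{-(V\pm2)}$ and fix $\kappa\in(\kappa_+,\kappa_-)$. Gronwall's inequality for $\kappa^2\psi_+^2+\psi_+'^2$ gives $R_+\ge C^{-1}e^{-2\kappa|z|}$. At each end, $R_-$ either tends to zero or grows like $e^{2\kappa_-|z|}$. Lemma 2 excludes growth.

*The case $V=2$.* Write $\chi=\psi_+$ and $R=R_+$. Then

$$R'=-2U\chi\chi'=-\tfrac13\psi\chi^2\chi'+O(|Z|^2R).$$

Define

$$\tilde R=R+\tfrac19\psi\chi^3+\tfrac19\psi'\big(\chi^2\chi'+\tfrac23\chi'^3\big).$$

We have $\tilde R=R(1+O(|Z|))$ and, by (3.6), $\tilde R'=O(|Z|^2R)$. As $|Z|^2$ is integrable, $R$ has finite positive limits at both ends. Hence $R_-\to0$, and (3.9) forces $D<1$.

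Now put $a=e^{w/6}\psi$ and $b=e^{-w/6}(\psi'+v\psi/6)$. Then

$$a'=e^{w/3}b,\qquad b'=\tfrac1{36}e^{-w/3}(D\phi^2-v^2)a .$$

Let $N=a^2+|b|$. For large $z$, the quantity $|a|+|b|$ is comparable to $|Z|$, and

$$w=O(|Z|),\qquad \psi'=O(N),\qquad \phi=\chi a+O(N),\qquad v=-\chi'a+O(N).$$

Thus

$$a'=b+O(|Z|N),\qquad b'=\tfrac1{36}(D\chi^2-\chi'^2)a^3+O(|Z|^2N).$$

Because $(\chi\chi')'=\chi'^2-\chi^2+O(|Z|)$, the function $\tilde b=b+\frac{1+D}{72}\chi\chi'a^3$ satisfies

$$\tilde b'=-\tfrac{1-D}{72}Ra^3+O(|Z|^2N).$$

The function $K=\tilde b^2+\frac{1-D}{144}\tilde Ra^4$ is comparable to $N^2>0$, and

$$K'=\tfrac{1-D}{36}a^3(\tilde Rb-R\tilde b)+O(|Z|^2N^2)=O(|Z|^2K).$$

So $\log K$ is bounded as $z\to\infty$, although $N\to0$. This is a contradiction. ∎

Lemma 3 and (3.9) prove (3.2). In particular, there are no solitons for $\delta\ge2/9$.

*Proof of (3.3).* Testing $E'(\phi)=V\phi$ against $\phi$ gives

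$$\int(v''+v)^2+\int\phi^2\Big(2-V-\frac\phi2+\frac{\delta\phi^2}{3}\Big)=0. \tag{3.10}$$

The minimum of $\delta\phi^2/3-\phi/2$ is $-3/(16\delta)$, which proves the first bound. For $D<2/3$ the second bound is weaker than the first.

For $2/3\le D<1$, put $J_1=p^2\psi(\theta+y\psi)$. By (3.7),

$$J_1'=-2py\psi(\theta+y\psi)+p^2\big(\tfrac52\theta^2+3y\theta\psi\big)+\big(\sigma p^2+\tfrac12p^4\big)\psi^2 .$$

Consequently

$$\Big(J+\frac{J_1}{30}\Big)'=\frac12\Big[\theta+y\Big(1-\frac{2p}5\Big)\psi\Big]^2+\frac{y^2\theta^2}6+\frac{p^2}{12}\Big(\theta+\frac{3y\psi}5\Big)^2+H\psi^2,$$

where

$$H=\Big(\frac D6-\frac{11}{100}\Big)y^2p^2+\frac{2-V}2\Big(1+\frac{y^2}3+\frac{p^2}{30}\Big)-\frac{1-D}2p^2+\frac D{60}p^4\ \ge\ \frac{2-V}2-\frac{15(1-D)^2}{4D}.$$

Since $J+J_1/30$ vanishes at both ends, $H$ cannot be positive everywhere. Hence $2-V\le5(2-9\delta)^2/(12\delta)$, which implies the second bound. ∎

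*Existence for $\delta\le0$ and $V<2$.* Put $S=E-VP$. The form $Q(u)=\|u\|_X^2-V\int u^2$ is equivalent to $\|u\|_X^2$, and $S(tu)\to-\infty$ as $t\to\infty$ when $\int u^3>0$. The mountain pass theorem [20] gives a sequence $u_m$ with $S(u_m)\to s>0$ and $S'(u_m)\to0$. We have

$$S(u)-\tfrac13S'(u)u=\tfrac16Q(u)-\tfrac{\delta}{36}\int u^4,\qquad S(u)-\tfrac12S'(u)u=\tfrac1{12}\int(u^3-\delta u^4).$$

The first identity bounds $u_m$ in $X$, and the second keeps $\max|u_m|$ away from zero. Translate the maximum of $|u_m|$ to the origin. A weak limit is then a nonzero critical point of $S$, and it is a soliton by Lemma 3. ∎

## 4. Solitons of least energy with a given momentum

From now on $\delta<2/9$. Let

$$e(\lambda)=\inf\{E(u):\ u\in X,\ P(u)=\lambda\}.$$

The bounds of Section 2 and the rescaling $u\mapsto tu$ show that $e$ is finite and continuous on $[0,\infty)$. Placing functions with compactly supported $v$ side by side shows that $e(\lambda+\mu)\le e(\lambda)+e(\mu)$.

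**Lemma 4.** *$e(\lambda)<2\lambda$ for every $\lambda>0$.*

*Proof.* Take $h\in C_c^\infty$ with $\int h^2=4\lambda$, and set

$$v=s\,h(s^2\xi)\sin\xi+\tfrac1{18}s^2h(s^2\xi)^2\sin2\xi .$$

On a support of length $O(s^{-2})$,

$$v''+v=-\tfrac16s^2h^2\sin2\xi+O(s^3),\qquad u=sh\cos\xi+\tfrac19s^2h^2\cos2\xi+O(s^3).$$

Averaging the oscillations gives $P(u)\to\lambda$ as $s\to0$, and

$$E(u)-2P(u)=\Big(\frac1{144}-\frac1{72}+\frac\delta{32}\Big)s^2\int h^4+O(s^3)=-\frac{2-9\delta}{288}s^2\int h^4+O(s^3).$$

This is uniform when $h$ is multiplied by a factor close to 1. Choose that factor so that $P(u)=\lambda$. ∎

Call nonzero $\phi_1,\dots,\phi_n\in X$ an *optimal family* of momentum $\lambda$ if

$$\sum P(\phi_j)=\lambda,\qquad \sum E(\phi_j)=e(\lambda).$$

By subadditivity, such a family has the least total energy among all finite families with that total momentum, and each of its subfamilies is optimal. The Lagrange multiplier rule gives $E'(\phi_j)=V\phi_j$ with one common speed $V$.

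For $0<t<1$, subadditivity and Lemma 4 give $E(\phi_j)\le E(t\phi_j)+2(1-t^2)P(\phi_j)$. Letting $t\to1$ shows $V\le2$. By Lemma 3, *every member of an optimal family is a soliton.*

**Lemma 5.** *If an optimal family has two or more members, then $\delta>0$, $V\le-2$, and every member has $P\ge32$.*

*Proof.* Suppose $\delta\le0$. Then $E(t\phi_j)/P(t\phi_j)$ is a concave polynomial in $t$. It is at least 2 at $t=0$ and less than 2 at $t=1$, so it decreases strictly for $t\ge1$. Hence $e(\lambda)/\lambda<E(\phi_j)/P(\phi_j)$ for every $j$. This contradicts $\sum E(\phi_j)=e(\lambda)$.

Suppose next that $|V|<2$, and put $k=\frac12\sqrt{2+V}$ and $\kappa=\frac12\sqrt{2-V}$. By Lemma 3 and Levinson's theorem, on each tail $\psi_-$ is asymptotic to a multiple of $e^{-\kappa|z|}$, and $\psi_+$ to a sinusoid of wavenumber $k$. Lemma 2 then gives, for a continuous branch of the logarithm on each tail,

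$$\log(v_j+i\phi_j)(z)=-\kappa|z|-ikz+O(1).$$

For a large integer $\ell$, put $z_1=\pi\ell/k+s_1$ and $z_2=-\pi\ell/k+s_2$. The equation

$$\log(v_1+i\phi_1)(z_1)-\log(v_2+i\phi_2)(z_2)=-2\pi i\ell$$

says that $\kappa(s_1+s_2)+ik(s_1-s_2)$ equals a continuous function of $(s_1,s_2)$ which is bounded independently of $\ell$. By Brouwer's theorem it has a solution with $s_1,s_2=O(1)$. Thus $(v_1,v_1')(z_1)=(v_2,v_2')(z_2)$.

Exchange the parts of $v_1(z_1+\cdot)$ and $v_2(z_2+\cdot)$ that lie on the positive half-line. The two new functions belong to $H^2$, and the total energy and momentum are unchanged. Their derivatives form an optimal pair and are therefore analytic. This forces $\phi_1(z)=\phi_2(z+z_2-z_1)$ for all $z$. Letting $\ell\to\infty$ gives $\phi_1=0$, which is false.

Hence $\delta>0$ and $V\le-2$. For a member $\phi$, put $T=\int(k+k^{-1})^2|\hat\phi(k)|^2dk$, using the unitary Fourier transform. Equation (3.10) gives $T\le\frac12A\|\phi\|_2^2$. On the other hand $T\ge4\|\phi\|_2^2$, and Cauchy–Schwarz gives

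$$A^2\le\frac T{2\pi}\int\frac{k^2\,dk}{(1+k^2)^2}=\frac T4 .$$

Thus $4A\|\phi\|_2\le T\le\frac12A\|\phi\|_2^2$, so $\|\phi\|_2\ge8$. ∎

We centre solitons so that $|\phi|$ attains its maximum at the origin.

**Lemma 6.** *Suppose $P(u_m)\to\lambda>0$ and $\limsup E(u_m)\le e(\lambda)$. Then there is an optimal family of momentum $\lambda$ such that, along a subsequence,*

$$\Big\|u_m-\sum_{j=1}^n\phi_j(\cdot-\xi_{j,m})\Big\|_X\to0,\qquad |\xi_{i,m}-\xi_{j,m}|\to\infty\quad(i\ne j).$$

*Proof.* The sequence is bounded in $X$. By (2.1) and Lemma 4, $\max|u_m|$ stays away from zero. Let it be attained at $\xi_{1,m}$. A subsequence of $u_m(\cdot+\xi_{1,m})$ converges weakly and locally uniformly to some $\phi_1\ne0$.

Put $r_m=u_m-\phi_1(\cdot-\xi_{1,m})$. The cross terms in $P$ and $E$ tend to zero, so

$$P(r_m)\to\mu=\lambda-P(\phi_1),\qquad e(\lambda)\ge E(\phi_1)+\limsup E(r_m)\ge E(\phi_1)+e(\mu)\ge e(\lambda).$$

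Equality holds throughout. If $\mu>0$, repeat the argument for $r_m$. Each new centre moves infinitely far from the earlier ones, because the remainder tends to zero locally uniformly around those.

At each stage, $e(\lambda)=\sum E(\phi_j)+e(\mu)$, where $\mu$ is the remaining momentum. By subadditivity, the profiles found so far form an optimal family. Lemma 5 therefore stops the process after at most $\max\{1,\lambda/32\}$ steps.

The last remainder has $P\to0$ and $\limsup E\le0$. Its cubic and quartic integrals tend to zero, so it tends to zero in $X$. ∎

Applied to a minimising sequence, Lemma 6 produces an optimal family for every $\lambda>0$. Its members are solitons, which completes the proof of Theorem 1.

## 5. Soliton-champions and their absence

A champion is energetically preferred when every optimal family has only one member. In that case one soliton has strictly less energy than any two or more that share its momentum.

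**Theorem 2.** *There is a number $\delta_1\in(0,1/24]$ with the following properties.*

*(a) Every optimal family is a single soliton in each of these cases:*

- *$\delta\le0$ or $3/64\le\delta<2/9$, with any $\lambda>0$;*
- *$\delta<2/9$ and $\lambda<64$;*
- *$\delta_1<\delta<2/9$ and $\lambda$ sufficiently large.*

*(b) If $0<\delta<\delta_1$ and $\lambda$ is sufficiently large, every member of every optimal family has $32\le P\le P_1(\delta)$, where $P_1$ does not depend on $\lambda$. Each such family therefore has at least $\lambda/P_1$ members.*

Part (b) rests on a second use of the factorisation.

**Lemma 7.** *For $\delta>0$, all solitons with $V\le-2$ satisfy $P\le P_1(\delta)$.*

*Proof.* We first show that $v$ never passes from positive to negative values. Otherwise, by analyticity, $v$ has a zero $z_0$ with $\phi<0$ on a punctured neighbourhood.

At $z_0$ the vectors $(\psi_\pm,\psi_\pm')$ are parallel. After reflecting $z$ if necessary, both $(\psi_\pm^2)'(z_0)$ are nonnegative. While $\phi\le0$, the coefficients in (3.6) are nonpositive, so both $\psi_\pm^2$ are convex. Hence $\phi^2=\psi_+^2\psi_-^2$ is nondecreasing to the right of $z_0$ for as long as $\phi<0$. Then $\phi$ can neither reach zero nor tend to it, a contradiction.

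Since $\int v=0$, we may assume that $v\le0$ for $z<0$ and $v\ge0$ for $z>0$. Then $w\le0$, and $M=-w(0)$ satisfies $M=\max|w|=\frac12\int|v|$. Put $B=\max|v|$. The constants below depend only on $\delta$, since $|V|<3/(16\delta)$ by (3.3).

At the positive maximum of $\phi$ we have $f(\phi)=-w-\phi''\ge0$. Hence $v'=\phi\le3/(2\delta)$ everywhere. This bound places a triangle of area $\delta B^2/3$ under the graph of $|v|$, so $B^2\le CM$.

At the negative minimum of $\phi$, Eq. (3.5) gives $\delta\phi^4/4\le v^2/2$. Thus $A^4\le C(1+M)$. By (3.4),

$$M\le|(\rho*w)(0)|+B\le C(1+A^3)+B\le C(1+M^{3/4}).$$

So $M$ and $A$ are bounded. Then $\phi''=-w-f(\phi)$ is bounded, and so is $\phi'$ by interpolation. Finally, $2P=-\int v\phi'\le2M\max|\phi'|\le C$. ∎

*Proof of Theorem 2.* The first two cases of (a) follow from Lemma 5, because (3.3) gives $V>-2$ when $\delta\ge3/64$.

For $\delta>0$ define

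$$V_*(\delta)=\inf_{u\ne0}\frac{E(u)}{P(u)}=\lim_{\lambda\to\infty}\frac{e(\lambda)}\lambda .$$

The equality follows from subadditivity. As an infimum of increasing affine functions of $\delta$, the function $V_*$ is concave and nondecreasing. The inequality $\delta u^4/12-u^3/6\ge-u^2/(12\delta)$ gives $V_*\ge2-1/(6\delta)$. Also $V_*\to-\infty$ as $\delta\downarrow0$, since $E/P$ is unbounded below at $\delta=0$.

A concave nondecreasing function that is constant on an interval stays constant to its right. Hence the equation $V_*(\delta)=-2$ has exactly one root $\delta_1$, and $0<\delta_1\le1/24$.

Fix $\delta\in(0,2/9)$. For an optimal family of momentum $\lambda$ and speed $V$, consider the nonnegative quartic polynomial

$$G(t)=\lambda^{-1}\sum_jE(t\phi_j)-V_*t^2 .$$

From $E(\phi_j)<2P(\phi_j)$ and $|u|^3\le\delta u^4/4+u^2/\delta$ we obtain

$$\|\phi_j\|_X^2+\int\phi_j^4\le CP(\phi_j).$$

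The coefficients of $G$ are thus bounded independently of $\lambda$. As $\lambda\to\infty$ we have $G(1)\to0$, and nonnegativity forces $G'(1)=2(V-V_*)\to0$.

If $\delta>\delta_1$, then $V>-2$ for large $\lambda$, and Lemma 5 gives the last case of (a). If $\delta<\delta_1$, then $V<-2$ for large $\lambda$, and Lemmas 7 and 5 give (b). ∎

These variational statements control the evolution for all time.

**Theorem 3.** *Let $\delta<2/9$, $\lambda>0$ and $\varepsilon>0$. There are $\nu>0$ and $L_0$ with the following property. Let $u$ be an energy solution, on the line or on a circle of length $L\ge L_0$, with*

$$|P(u(0))-\lambda|<\nu,\qquad E(u(0))<e(\lambda)+\nu. \tag{5.1}$$

*Then for every $\tau\in\mathbb R$ there are an optimal family of momentum $\lambda$ and points $\xi_j$, at mutual distances greater than $1/\varepsilon$, such that*

$$\Big\|u(\tau)-\sum_j\phi_j(\cdot-\xi_j)\Big\|<\varepsilon .$$

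*On the line the norm is that of $X$. On a circle it is that of $H^1(I)$, where $I$ is a period interval containing the $\xi_j$ at distances greater than $1/\varepsilon$ from its ends.*

*Proof.* Otherwise there are states $u_m=u_m(\tau_m)$ which violate the conclusion and have $P(u_m)\to\lambda$ and $\limsup E(u_m)\le e(\lambda)$. On the line this contradicts Lemma 6.

On circles of lengths $L_m\to\infty$, the primitives $v_m$ are bounded in $H^2$. So there are arcs of length $\sqrt{L_m}$ on which their $H^2$ norms tend to zero. Open each circle at the midpoint of this arc, and cut $v_m$ off smoothly within unit distance of the ends. This changes $P$, $E$ and $u_m$ (in $H^1$) by $o(1)$, and it gives a sequence in $X$ to which Lemma 6 applies. Since $u_m\to0$ uniformly on the arcs, the centres lie at least $\frac12\sqrt{L_m}$ from the ends. This is again a contradiction. ∎

Conditions (5.1) define an open set of initial data. On the line it contains every sufficiently separated superposition of the members of an optimal family. The same is true on long circles after $v$ is cut off and periodised, since subtracting its mean only lowers $E$.

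In the cases of Theorem 2(a), the set of least-energy solitons of momentum $\lambda$ is therefore orbitally stable. A field close enough to such a soliton remains close to a single soliton forever. For $\lambda<64$ this holds throughout $\delta<2/9$.

In the case of Theorem 2(b), at least $\lambda/P_1$ separate solitons are present at every moment, and none has momentum above $P_1$. This remains true when their initial amplitudes are slightly unequal. No champion forms from these data.

## 6. Conclusion

The GO equation with anomalous dispersion supports solitons exactly when

$$9\alpha_1\sqrt{\beta\gamma}<2\alpha^2 .$$

This adds the interval $0<\delta<2/9$ to the range found numerically in [2] and shows that no further extension is possible. For $\alpha_1>0$, sufficiently strong rotation removes all solitons, and the window of admissible speeds closes at least quadratically at the threshold.

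Stable solitons exist throughout the range. At large momentum a champion is energetically preferred for $\delta\le0$ and for $\delta_1<\delta<2/9$. For $0<\delta<\delta_1$, arbitrarily many solitons can coexist forever in a sufficiently long periodic domain.

The stability proved here is that of the set of minimisers, whose uniqueness we do not establish. We also do not prove that general initial data evolve towards a champion when one is preferred. That question, the value of $\delta_1$ and the behaviour at $\delta=\delta_1$ remain open.

## References

1. L.A. Ostrovsky, Nonlinear internal waves in a rotating ocean, Okeanologiya 18 (1978) 181.
2. R. Fariello, M.S. Soares, Y.A. Stepanyants, Soliton dynamics in the Gardner–Ostrovsky equation, arXiv preprint (October 2026).
3. R. Fariello, M.S. Soares, Y.A. Stepanyants, Soliton dynamics in the Ostrovsky equation with anomalous dispersion, arXiv:2603.05411.
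4. S.F. Krylov, V.V. Yan'kov, Sov. Phys. JETP 52 (1980) 41.
5. V.E. Zakharov, A.N. Pushkarev, V.F. Shvets, V.V. Yan'kov, Soliton turbulence, JETP Lett. 48 (1988) 83.
6. Y. Liu, V. Varlamov, Stability of solitary waves and weak rotation limit for the Ostrovsky equation, J. Differential Equations 203 (2004) 159.
7. S. Levandosky, Y. Liu, Stability of solitary waves of a generalized Ostrovsky equation, SIAM J. Math. Anal. 38 (2006) 985.
8. I. Posukhovskyi, A. Stefanov, On the ground states of the Ostrovskyi equation and their stability, arXiv:1810.04224.
9. F. Han, Y. Gao, Spectral stability of constrained solitary waves for a generalized Ostrovsky equation, published online by Cambridge University Press (2024).
10. J. Chen, Y. Gao, F. Han, Stability of constrained solitary waves for the Ostrovsky–Vakhnenko model in the coastal zone, Physica D (2024).
11. S. Nikitenkova, N. Singh, Y. Stepanyants, Modulational stability of weakly nonlinear wave-trains in media with small- and large-scale dispersions, Chaos 25 (2015) 123113.
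12. A.J. Whitfield, E.R. Johnson, Wave-packet formation at the zero-dispersion point in the Gardner–Ostrovsky equation, Phys. Rev. E 91 (2015) 051201(R).
13. G. Iooss, M.-C. Pérouème, Perturbed homoclinic solutions in reversible 1:1 resonance vector fields, J. Differential Equations 102 (1993) 62.
14. C.S. Gardner, J.M. Greene, M.D. Kruskal, R.M. Miura, Comm. Pure Appl. Math. 27 (1974) 97.
15. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984) 109.
16. T. Cazenave, P.-L. Lions, Comm. Math. Phys. 85 (1982) 549.
17. W.D. Kalies, J. Kwapisz, R.C.A.M. VanderVorst, Comm. Math. Phys. 193 (1998) 337.
18. H. Knüpfer, C.B. Muratov, Comm. Pure Appl. Math. 66 (2013) 1129.
19. E.A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955, Chapter 3.
20. M. Willem, *Minimax Theorems*, Birkhäuser, 1996, Chapter 1.
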